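\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[One-Component Regularity Beyond $\ell^1$ Summability]{Critical One-Component Regularity Criteria Beyond $\ell^1$ Summability for the Three-Dimensional Navier--Stokes Equations}
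\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $3\le m<\infty$, $2/p+3/m=1$ and $m'=m/(m-1)$. We prove that a finite-energy suitable weak solution of the three-dimensional Navier--Stokes equations is regular if one velocity component satisfies
\[
 u^3\in\widetilde L^p(0,T;\dot B^0_{m,m'})
 \qquad\text{or, when $m>3$,}\qquad
 u^3\in L^{p,m'}(0,T;\dot B^0_{m,\infty}).
\]
This raises the summability index from $1$ to $m'$ in both the Chemin--Lerner criterion of Guo, Wang, and Xiong and the Lorentz criterion of Wang, Wu, and Zhang, and it includes the endpoint $p=\infty$. The result extends to critical spaces of negative smoothness and to anisotropic spaces. For $p<\infty$ it comes with an explicit double-exponential bound for the $H^1$ norm.

The proof projects the velocity off the gradients in an $L^2$ space weighted by a one-dimensional backward heat kernel. The projected field obeys an exact energy identity with no pressure term, in which the flux can be played against the dissipation. The unrefined condition $u^3\in L^p_tL^m_x$ is not reached.
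\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

We study the incompressible Navier--Stokes system
\begin{equation}\label{eq:NS}
 \partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=0,
 \qquad \nabla\cdot u=0
 \quad\text{in }\R^3\times(0,T),
\end{equation}
for a velocity $u=(u^h,u^3)$, $u^h=(u^1,u^2)$, and a pressure $\pi$. A weak solution of Leray \cite{Leray} is smooth as soon as
\begin{equation}\label{eq:LPS}
 u\in L^p(0,T;L^m(\R^3)),\qquad \frac2p+\frac3m=1,\qquad 3\le m\le\infty.
\end{equation}
This criterion originates with Prodi and Serrin \cite{Prodi,Serrin}, and the case $m=3$ is due to Escauriaza, Seregin, and \v Sver\'ak \cite{ESS}.

Since the work of Neustupa and Penel \cite{NP}, much effort has gone into replacing $u$ by the single component $u^3$. Energy estimates for the horizontal gradient give such criteria away from the scaling line \cite{KZ,CT,ZP}. The scale-invariant condition $u^3\in L^p_t\dot H^{1/2+2/p}_x$ was introduced by Chemin and Zhang \cite{CZ} and extended to $2\le p<\infty$ in \cite{CZZ,HLLZ}. It has recently been relaxed to $L^p_t\dot B^{1/2+2/p}_{2,\infty}$, by Luo, Yin, and Zheng for $2<p<\infty$ \cite{LYZ} and by Guo, Xiong, and Zhao for $p=2$ \cite{GXZ}. These criteria are based on $L^2$ and require positive smoothness. At $p=\infty$, Chemin, Gallagher, and Zhang \cite{CGZ} obtained a smallness criterion in a logarithmically strengthened version of $\dot H^{1/2}$.

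At zero smoothness, the central question is whether
\begin{equation}\label{eq:open}
 u^3\in L^p(0,T;L^m(\R^3)),\qquad \frac2p+\frac3m=1,\qquad 3<m<\infty,
\end{equation}
implies regularity. Chae and Wolf \cite{CW} settled the range $2/p+3/m<1$ by testing the local energy inequality with a backward heat kernel in $x_3$. Two refinements of \eqref{eq:open} were then shown to be sufficient: $u^3\in L^{p,1}_tL^m_x$ by Wang, Wu, and Zhang \cite{WWZ}, and $u^3\in\widetilde L^p_t\dot B^0_{m,1}$ by Guo, Wang, and Xiong \cite{GWX}. In both proofs the energy flux at each scale is bounded linearly by the size of $u^3$ at that scale, so that these sizes must form an $\ell^1$ sequence.

The aim of this paper is to show that $\ell^1$ summability is not needed. With $\dot\Delta_j$ the homogeneous Littlewood--Paley blocks and $A^*$ the decreasing rearrangement of $A$, we write
\[
 \|f\|_{\widetilde L^p(I;\dot B^s_{n,q})}^q
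 :=\sum_{j\in\Z}2^{jsq}\|\dot\Delta_jf\|^q_{L^p(I;L^n)},
 \qquad
 \|A\|_{L^{p,q}(I)}^q:=\int_0^\infty \tau^{q/p-1}A^*(\tau)^q\dd\tau .
\]
Suitable weak solutions are understood as in \cite{CKN,GWX}, with $\pi\in L^{3/2}_{\rm loc}$.

\begin{theorem}[Zero-smoothness criterion with index $m'$]\label{thm:main}
Let $3\le m<\infty$, $2/p+3/m=1$, $m'=m/(m-1)$, and $T<\infty$. Let $(u,\pi)$ be a suitable weak solution of \eqref{eq:NS} with
\begin{equation}\label{eq:energy-class}
 u\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;\dot H^1(\R^3)).
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(a)] $u^3\in\widetilde L^p(0,T;\dot B^0_{m,m'}(\R^3))$;
\item[(b)] $m>3$ and $u^3\in L^{p,m'}(0,T;\dot B^0_{m,\infty}(\R^3))$, which holds in particular when $u^3\in L^{p,m'}(0,T;L^m(\R^3))$.
\end{enumerate}
Then $u$ is smooth on $\R^3\times(0,T]$, and $u\in C((0,T];H^k(\R^3))$ for every $k$.
\end{theorem}

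\begin{remark}[Comparison and scope]\label{rem:comparison}
\leavevmode
\begin{enumerate}
\item Part (a) contains the main theorem of \cite{GWX} and adds the endpoint $\widetilde L^\infty_t\dot B^0_{3,3/2}$. Part (b) contains the criterion of \cite{WWZ}.
\item For every $m>3$ the gain is strict. Take functions $\varphi_k$ with spectrum in a fixed annulus such that $\|\varphi_k\|_{L^m}=1$ and $\|\varphi_k\|_{L^2}\simeq k$, and put
\[
 f(x,t)=\sum_{k\ge k_0}\frac1k\,\mathbf 1_{(T-4^{-k},\,T-4^{-k-1})}(t)\,2^k\varphi_k(2^kx).
\]
The norms of $f$ in $\widetilde L^p_t\dot B^0_{m,r}$ and in $L^{p,r}_tL^m_x$ are finite exactly when $r>1$, while $f\notin L^p_t\dot B^{1/2+2/p}_{2,\infty}$. So $f$ meets (a) and (b), but not the corresponding hypotheses of \cite{GWX,WWZ,LYZ}. This compares function spaces only. Conversely, our results do not contain those of \cite{LYZ,GXZ}.
\item Condition \eqref{eq:open} has Lorentz index $p$, which is larger than $m'$. We neither prove nor disprove that it is sufficient; see Corollary~\ref{cor:rate} and Remark~\ref{rem:limit}.
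\end{enumerate}
\end{remark}

The index $m'$ depends only on the horizontal integrability of $u^3$, and Theorem~\ref{thm:main} is a special case of an anisotropic statement. Write $x=(x_h,x_3)$ and
\[
 \|f\|_{Z^n}:=\operatorname*{ess\,sup}_{x_3\in\R}\|f(\cdot,x_3)\|_{L^n(\R^2)}.
\]
Fix
\begin{equation}\label{eq:exponents}
 2<p\le\infty,\qquad 2\le n<\infty,\qquad q:=\frac n{n-1}\in(1,2],
\end{equation}
and set
\begin{equation}\label{eq:gj}
 g_j(t):=2^{j(-1+2/p+2/n)}\|\dot\Delta_ju^3(t)\|_{Z^n}.
\end{equation}
Our general hypothesis is that there are nonnegative functions $A$ and $B_j$ on $(0,T)$, with $A=0$ if $p=\infty$, such that
\begin{equation}\label{eq:H}
 g_j\le A+B_j\quad(j\in\Z),\qquad
 X:=\|A\|_{L^{p,q}(0,T)}+\Bigl(\sum_{j\in\Z}\|B_j\|_{L^p(0,T)}^q\Bigr)^{1/q}<\infty.
\end{equation}

\begin{theorem}[Anisotropic criterion]\label{thm:general}
Let $(u,\pi)$ be a suitable weak solution satisfying \eqref{eq:energy-class}. If \eqref{eq:exponents} and \eqref{eq:H} hold, then so does the conclusion of Theorem~\ref{thm:main}.
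\end{theorem}

\begin{corollary}[The critical line, with smoothness of either sign]\label{cor:line}
Assume \eqref{eq:exponents} and let $s=-1+2/p+3/n$. In Theorem~\ref{thm:general}, hypothesis \eqref{eq:H} may be replaced by any one of the following, with $p<\infty$ in the last two:
\begin{enumerate}
\item[(a)] $u^3\in\widetilde L^p(0,T;\dot B^s_{n,q})$;
\item[(b)] $u^3\in L^{p,q}(0,T;\dot B^s_{n,\infty})$;
\item[(c)] $u^3\in L^{p,q}\bigl(0,T;L^l(\R_{x_3};L^n(\R^2_{x_h}))\bigr)$, where $1\le l\le\infty$ and $2/p+2/n+1/l=1$.
\end{enumerate}
\end{corollary}

For instance, $p=\infty$ and $n=2$ give regularity under $u^3\in\widetilde L^\infty(0,T;\dot H^{1/2})$, with no smallness assumption. Our proof avoids compactness and therefore yields explicit bounds.

\begin{theorem}[Quantitative estimate]\label{thm:quant}
Assume \eqref{eq:exponents} with $p<\infty$. Let $u\in C([0,T];H^1)$ be a strong solution with datum $u_0$ that satisfies \eqref{eq:H}. Put $M_0:=\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}$ and $Y:=\|\sup_jg_j\|_{L^p(0,T)}$. Then $Y\le CX$ and, for $0<t\le T$,
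\begin{align}
 \|u(t)\|_{\dot B^{-1}_{\infty,\infty}}^2&\le CM_0\,e^{C(X^q+Y^p)},\label{eq:quant1}\\
 \|\nabla u(t)\|_{L^2}^2&\le\|\nabla u_0\|_{L^2}^2
 \exp\Bigl(C(1+M_0)^{6p}e^{C(X^q+Y^p)}\Bigr),\label{eq:quant2}
\end{align}
where $C$ depends only on $p$ and $n$.
\end{theorem}

In the class \eqref{eq:open}, the refined norm may even diverge slowly without producing a singularity.

\begin{corollary}[Continuation in the Serrin class]\label{cor:rate}
Let $3<m<\infty$ and $2/p+3/m=1$. There is $c_m>0$ with the following property. If a strong solution on $[0,T)$, $T<\infty$, satisfies $u^3\in L^p(0,T;L^m)$ and
\[
 \liminf_{t\uparrow T}\frac{\|u^3\|_{L^{p,m'}(0,t;L^m)}^{m'}}{\log\log\frac1{T-t}}<c_m,
\]
then it extends beyond $T$. The same holds with the norm of $\widetilde L^p(0,t;\dot B^0_{m,m'})$ in the numerator.
\end{corollary}

\paragraph{Proof strategy and main analytic point.}
Following \cite{CW,WWZ,GWX}, we weight the energy by a backward heat kernel $\gamma(x_3,t)$. On each horizontal plane, the Gagliardo--Nirenberg inequality bounds the convective flux by a product that contains the dissipation to the power $1/n$. Absorbing that factor would raise $u^3$ to the power $q$. The obstacle is the pressure, which also depends on the velocity in regions where $\gamma$, and hence the weighted dissipation, is negligible.

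We remove the pressure by replacing $u$ with the field $v=u+\nabla\phi$ that satisfies $\dv(\gamma v)=0$. Correcting the velocity by a gradient is the idea behind Wolf's local pressure projection \cite{Wolf}; here the projection is taken in the time-dependent space $L^2(\gamma\dd x)$. The potential $\phi$ solves an Ornstein--Uhlenbeck equation whose source involves only $u^3$, and it is estimated by Mehler's formula. Since $\curl v=\curl u$, the resulting energy bound controls $u$ in $L^\infty_t\dot B^{-1}_{\infty,\infty}$. A direct $H^1$ estimate finishes the proof.

Section~\ref{sec:prelim} collects standard tools and the consequences of \eqref{eq:H}. Section~\ref{sec:energy} proves the projected energy estimate. Section~\ref{sec:proofs} contains the $H^1$ estimate and the proofs of the results above.

\section{Preliminaries}\label{sec:prelim}

From now on \eqref{eq:exponents} is in force, and the constants $c,C>0$ depend at most on $p$ and $n$. We write $z=x_3$, $\jz=(1+z^2)^{1/2}$, $H^\infty=\bigcap_kH^k$, and $L^r_h=L^r(\R^2_{x_h})$. The symbols of the $\dot\Delta_j$ are taken nonnegative.

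We say that $f$ has \emph{frequency $\lambda$} if its spectrum lies in the dilate by $\lambda$ of the annulus that supports the symbol of $\dot\Delta_0$. For such $f$, and for $1\le r\le r_1\le\infty$, $1\le l\le\infty$, $\tau\ge0$,
\begin{gather}
 \|f\|_{Z^{r_1}}\le C\lambda^{2/r-2/r_1}\|f\|_{Z^r},\qquad
 \|f\|_{Z^r}\le C\lambda^{1/l}\|f\|_{L^l(\R;L^r_h)},\label{eq:Bernstein}\\
 \|\nabla^ie^{\tau\Delta}f\|_{Z^r}\le C_i\lambda^ie^{-c\tau\lambda^2}\|f\|_{Z^r}.\label{eq:heat}
\end{gather}
These follow from the kernel bounds in \cite[Lemmas~2.1 and~2.4]{BCD} and Young's inequality in mixed norms. We also use the planar Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
 \|f\|_{L^r_h}\le C_r\|f\|_{L^2_h}^{2/r}\|\nabla_hf\|_{L^2_h}^{1-2/r},\qquad 2\le r<\infty,
\end{equation}
and, for $f\in H^1(\R^3)$,
\begin{equation}\label{eq:GMO}
 \|f\|_{\dot B^{-2}_{\infty,\infty}}\simeq\sup_{\tau>0}\tau\|e^{\tau\Delta}f\|_{L^\infty},
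 \qquad
 \|f\|_{L^3}^3\le C\|f\|_{\dot B^{-2}_{\infty,\infty}}\|\nabla f\|_{L^2}^2.
\end{equation}
The last estimate is the refined Sobolev inequality of G\'erard, Meyer, and Oru. For \eqref{eq:GMO}, see \cite[Theorems~2.34 and~2.42]{BCD}.

We recall the classical theory of strong solutions \cite{Leray,RRS}. A divergence-free datum in $H^1$ at time $t_0$ generates a unique maximal strong solution $U\in C([t_0,T^*);H^1)$, and $U\in C^\infty((t_0,T^*);H^k)$ for every $k$. If $T^*<\infty$, then
\begin{equation}\label{eq:Leray}
 \|\nabla U(t)\|_{L^2}^2\ge c\,(T^*-t)^{-1/2}.
\end{equation}
Every weak solution in the energy class that has the same datum and satisfies the energy inequality from $t_0$ coincides with $U$ as long as both exist.

\begin{lemma}[Restarting a suitable solution]\label{lem:restart}
Let $(u,\pi)$ be a suitable weak solution satisfying \eqref{eq:energy-class}. For almost every $t_0\in(0,T)$, we have $u(t_0)\in H^1$, and $u$ agrees on $[t_0,\min\{T,T^*\})$ with the maximal strong solution issued from $u(t_0)$.
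\end{lemma}

\begin{proof}
Take the weakly $L^2$-continuous representative of $u$. Up to a function of time, which does not affect the local energy inequality, $\pi=(-\Delta)^{-1}\partial_i\partial_k(u^iu^k)$; see \cite[Lemma~2.2]{GWX}. Since $u\in L^4_tL^3_x$, both $|u|^3$ and $|\pi||u|$ are integrable on $\R^3\times(0,T)$. Test the local energy inequality with a cutoff $\chi(x/R)$ and let $R\to\infty$. This gives the global energy inequality between almost all pairs of times $t_0<t$. By weak continuity, it holds for almost every $t_0$ and all $t\in(t_0,T)$. As $u(t_0)\in H^1$ for almost every $t_0$, weak--strong uniqueness applies.
\end{proof}

The scale-invariant size of the $j$th block of $u^3$ is
\[
 h_j(t):=2^{j(-1+2/n)}\|\dot\Delta_ju^3(t)\|_{Z^n}=2^{-2j/p}g_j(t).
\]
By \eqref{eq:Bernstein}, $\|\dot\Delta_ju^3\|_{L^\infty}\le C2^jh_j$. For $\rho,\delta>0$, set
\begin{equation}\label{eq:eps-mu}
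 \eps(t,\rho):=\sum_{j\in\Z}\cK(2^j\rho)h_j(t),\qquad
 \mu_\delta(t):=\sum_{j:\,h_j(t)>\delta}2^jh_j(t),
\end{equation}
where $\cK(y):=\min\{y,y^{-1/n}\}$. Thus $\eps$ measures $u^3$ at the length scale $\rho$, and $\mu_\delta$ collects the large blocks. Hypothesis \eqref{eq:H} is used only through the next lemma.

\begin{lemma}[Summation over scales]\label{lem:sum}
Assume \eqref{eq:H}. If $0\le t_0<t_1\le T$, $a_1>0$ and $\rho(t)^2=a_1+2(t_1-t)$, then
\begin{equation}\label{eq:Dini}
 \int_{t_0}^{t_1}\frac{\eps(t,\rho(t))^q}{\rho(t)^2}\dd t\le CX^q.
\end{equation}
Moreover, $\mu_\delta\in L^2(0,T)$ for every $\delta>0$. If $p<\infty$, then $Y:=\|\sup_jg_j\|_{L^p(0,T)}\le CX$ and
\begin{equation}\label{eq:mu}
 \int_0^T\mu_\delta^2\dd t\le C\delta^{2-p}Y^p.
\end{equation}
\end{lemma}

\begin{proof}
Put $\cK_p(y):=y^{-2/p}\cK(y)$. Since $p>2$, this function decays like a power both at $0$ and at $\infty$, so $\sum_j\cK_p(2^j\rho)\le C$ uniformly in $\rho$. We have $\eps=\rho^{2/p}\sum_j\cK_p(2^j\rho)g_j$, and H\"older's inequality gives
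\[
 \rho^{-2}\eps^q\le C\rho^{-2(1-q/p)}\Bigl(A^q+\sum_j\cK_p(2^j\rho)B_j^q\Bigr).
\]
Note that $q<p$. By the Hardy--Littlewood rearrangement inequality,
\[
 \int_{t_0}^{t_1}\rho^{-2(1-q/p)}A^q\dd t
 \le\int_{t_0}^{t_1}(t_1-t)^{q/p-1}A^q\dd t\le\|A\|_{L^{p,q}}^q.
\]
Let $1/r=1-q/p$. Since $\mathrm dt=-\rho\dd\rho$, H\"older's inequality in time gives
\[
 \int_{t_0}^{t_1}\rho^{-2/r}\cK_p(2^j\rho)B_j^q\dd t
 \le\|B_j\|_{L^p}^q\Bigl(\int_0^\infty\cK_p(y)^r\frac{\mathrm dy}y\Bigr)^{1/r}
 \le C\|B_j\|_{L^p}^q.
\]
Summing over $j$ proves \eqref{eq:Dini}.

Let $p<\infty$ and $g:=\sup_jg_j\le A+(\sum_jB_j^p)^{1/p}$. The embeddings $L^{p,q}\subset L^p$ and $\ell^q\subset\ell^p$ give $Y\le CX$. If $h_j>\delta$, then $2^j<(g/\delta)^{p/2}$. Hence
\[
 \mu_\delta\le g\sum_{2^j<(g/\delta)^{p/2}}2^{j(1-2/p)}\le C\delta^{1-p/2}g^{p/2},
\]
which proves \eqref{eq:mu}. If $p=\infty$, only finitely many $j$ satisfy $\|B_j\|_{L^\infty}>\delta$, and so $\mu_\delta$ is bounded.
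\end{proof}

\section{The projected slab energy}\label{sec:energy}

For $a>0$, let
\[
 \gamma_a(z):=\frac{e^{-z^2/(2a)}}{\sqrt{2\pi a}},\qquad
 \cL_a\phi:=\gamma_a^{-1}\dv(\gamma_a\nabla\phi)=\Delta\phi-\frac za\,\partial_3\phi,
\]
and let $\Pi_af(x_h):=\int_\R f(x_h,z)\gamma_a(z)\dd z$. We drop the subscript when $a=1$. Integrals with no indicated measure are over $\R^3$.

Let $\cP$ be the class of smooth functions $f$ such that, for every multi-index $\alpha$, the norm $\|\partial^\alpha f(\cdot,z)\|_{L^2_h}$ grows at most polynomially in $z$. By Sobolev embedding, the same is then true in $L^r_h$ for $2\le r\le\infty$. Thus $\cP$ is an algebra containing $H^\infty(\R^3)$, and products of two or more of its elements can be integrated by parts against $\gamma_a$. We call a potential $\phi$ \emph{admissible} if $\phi=\phi_1+\phi_2(x_h)$ with $\phi_1\in\cP$ and $\nabla_h\phi_2\in H^\infty(\R^2)$.

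\begin{lemma}[Two forms of the flux]\label{lem:forms}
Let $w\in\cP$ be a vector field with $\dv(\gamma_aw)=0$, and let $\phi$ be admissible. Then $\dv_h\Pi_aw^h=0$ and $\int\gamma_aw\cdot\nabla\phi=0$. Moreover,
\begin{align}
 \cN_a(w,\phi)&:=\int\gamma_a\nabla\phi\cdot(w\times\curl w)\label{eq:form1}\\
 &\phantom{:}=\int\gamma_a\Bigl(w\otimes w:\nabla^2\phi-\frac12|w|^2\cL_a\phi\Bigr).\label{eq:form2}
\end{align}
\end{lemma}

\begin{proof}
Integrating $\dv(\gamma_aw)=0$ in $z$ gives the first claim. Hence $\Pi_aw^h$ is orthogonal to $\nabla_h\phi_2$ in $L^2(\R^2)$, while $\int\gamma_aw\cdot\nabla\phi_1=0$ by integration by parts. For \eqref{eq:form2}, write $w\times\curl w=\frac12\nabla|w|^2-w\cdot\nabla w$ and integrate by parts in each term.
\end{proof}

We now construct the potential, first for $a=1$. For $\tau>0$ put
\[
 \sigma:=1-e^{-2\tau},\qquad
 H_\tau:=\exp\Bigl(\tau\Delta_h+\frac\sigma2\partial_3^2\Bigr),\qquad
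 P_\tau F(x_h,z):=(H_\tau F)(x_h,e^{-\tau}z).
\]
This is Mehler's formula. One checks directly that $\partial_\tau P_\tau=\cL P_\tau$, $\Pi\cL=\cL\Pi=\Delta_h\Pi$, and $\Pi P_\tau=e^{\tau\Delta_h}\Pi$. For $f\in H^\infty(\R^3)$ define
\begin{align}
 \cT f&:=-\int_0^{1/2}P_\tau(zf)\dd\tau-\int_{1/2}^\infty(I-\Pi)P_\tau(zf)\dd\tau,\label{eq:T}\\
 \beta[f]&:=\Pi P_{1/2}(zf)=e^{\Delta_h/2}\Pi(zf)=(e^{\Delta/2}\partial_3f)(\cdot,0).\label{eq:beta}
\end{align}
The last equality uses $\Pi(zf)=\Pi\partial_3f$.

\begin{lemma}[Ornstein--Uhlenbeck corrector]\label{lem:corrector}
If $f\in H^\infty(\R^3)$, then $\cT f\in\cP$ and
\begin{equation}\label{eq:LT}
 \cL\cT f=zf-\beta[f],\qquad |\cL\cT f|\le C\jz\|f\|_{L^\infty}.
\end{equation}
If in addition $f$ has frequency $\lambda$, then for $2\le r\le\infty$ and $i=0,1,2$,
\begin{equation}\label{eq:T-bound}
 \|\nabla^i\cT f(\cdot,z)\|_{L^r_h}\le C\jz\langle\lambda\rangle^{i-2}\|f\|_{Z^r}.
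\end{equation}
\end{lemma}

\begin{proof}
Since $H_\tau(zf)=zH_\tau f+\sigma\partial_3H_\tau f$, we have $P_\tau(zf)=U_\tau+V_\tau$ with
\[
 U_\tau=e^{-\tau}z\,(H_\tau f)(x_h,e^{-\tau}z),\qquad
 V_\tau=\sigma\,(\partial_3H_\tau f)(x_h,e^{-\tau}z).
\]
Let $i\ge0$ and $\kappa_i(\tau):=\max_{l\le i}\|\nabla^lH_\tau f\|_{Z^r}$. We estimate derivatives of order $i$ in $L^r_h$ at height $z$, up to constants depending on $i$.

Those of $U_\tau$ and of $\Pi U_\tau$ are bounded by $e^{-\tau}\jz\kappa_i$. Those of $V_\tau$ are bounded by $\sigma\kappa_{i+1}$, which we use for $\tau\le1/2$. For $(I-\Pi)V_\tau$, a derivative containing $\partial_3$ annihilates $\Pi V_\tau$ and produces a factor $e^{-\tau}$, so it is bounded by $e^{-\tau}\sigma\kappa_{i+1}$. A purely horizontal derivative equals
\[
 \int_\R\bigl(\nabla_h^iV_\tau(\cdot,z)-\nabla_h^iV_\tau(\cdot,z')\bigr)\gamma(z')\dd z',
\]
and is bounded by $e^{-\tau}\jz\sigma\kappa_{i+2}$, by the fundamental theorem of calculus in $z$. In all cases, the derivatives of order $i$ of the integrands in \eqref{eq:T} are bounded by
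\begin{equation}\label{eq:integrand}
 C_i\jz e^{-\tau}\bigl(\kappa_i(\tau)+\sigma\kappa_{i+2}(\tau)\bigr).
\end{equation}

For $r=2$ we have $\kappa_i\le C_i\|f\|_{H^{i+1}}$. Therefore
\begin{equation}\label{eq:T-cont}
 \|\nabla^i\cT f(\cdot,z)\|_{L^2_h}\le C_i\jz\|f\|_{H^{i+3}},
\end{equation}
so $\cT f\in\cP$, and $\cL$ may be applied under the integral signs. There it acts as $\partial_\tau$. Since $(I-\Pi)P_\tau(zf)\to0$ as $\tau\to\infty$,
\[
 \cL\cT f=zf-P_{1/2}(zf)+(I-\Pi)P_{1/2}(zf)=zf-\beta[f].
\]
Together with $\|\beta[f]\|_{L^\infty}\le\|\Pi(zf)\|_{L^\infty}\le\|f\|_{L^\infty}$, this proves \eqref{eq:LT}.

Suppose now that $f$ has frequency $\lambda$. We have $H_\tau=e^{(\tau-\sigma/2)\Delta_h}e^{\sigma\Delta/2}$ with $\tau\ge\sigma/2$, so \eqref{eq:heat} gives $\kappa_i\le C_i\langle\lambda\rangle^ie^{-c\sigma\lambda^2}\|f\|_{Z^r}$. Since $\sigma\simeq\min\{\tau,1\}$,
\[
 \int_0^\infty e^{-\tau}\bigl(1+\sigma\langle\lambda\rangle^2\bigr)e^{-c\sigma\lambda^2}\dd\tau\le C\langle\lambda\rangle^{-2}.
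\]
Integrating \eqref{eq:integrand} thus yields \eqref{eq:T-bound}.
\end{proof}

Let $u\in H^\infty(\R^3)$ be divergence free. Define $\psi=\psi(x_h)$, up to a constant, by
\[
 \nabla_h\psi:=-\nabla_h\Delta_h^{-1}\dv_h\bigl[(e^{\Delta/2}u^h)(\cdot,0)\bigr]\in H^\infty(\R^2).
\]
Incompressibility gives $\Delta_h\psi=\beta[u^3]$. Set
\begin{equation}\label{eq:v}
 \phi:=\psi+\cT u^3,\qquad v:=u+\nabla\phi.
\end{equation}
Then $\phi$ is admissible and $\cL\phi=zu^3$, so $\dv(\gamma v)=\gamma(\cL\phi-zu^3)=0$.

For general $a=\rho^2$, apply this construction to $\tilde u(x):=\rho u(\rho x)$, obtaining $\tilde\phi$ and $\tilde v$. Put $\phi(x):=\tilde\phi(x/\rho)$ and $v:=u+\nabla\phi$. Then $\dv(\gamma_av)=0$ and $\curl v=\curl u$. Define
\[
 E:=\int\gamma_a|v|^2,\qquad D:=\int\gamma_a|\nabla v|^2.
\]
The corresponding quantities for $\tilde u$ and the weight $\gamma$ are
\begin{equation}\label{eq:scaling}
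 \tilde E=E,\qquad\tilde D=\rho^2D,\qquad\cN(\tilde v,\tilde\phi)=\rho^2\cN_a(v,\phi).
\end{equation}
By the orthogonality in Lemma~\ref{lem:forms},
\begin{equation}\label{eq:E-upper}
 E\le\int\gamma_a|u|^2\le\|u\|_{Z^2}^2\le2\|u\|_{L^2}\|\nabla u\|_{L^2}.
\end{equation}

In what follows, a \emph{smooth solution} on $[t_0,t_1]$ is a solution of \eqref{eq:NS} with $u,\pi\in C^1([t_0,t_1];H^k)$ for every $k$.

\begin{proposition}[Pressure-free energy identity]\label{prop:identity}
Let $u$ be a smooth solution on $[t_0,t_1]$, let $a_1>0$, and form $\phi,v,E,D$ from $u(t)$ with $a=a(t):=a_1+2(t_1-t)$. Then
\begin{equation}\label{eq:identity}
 \frac12E'+D=\cN_a(v,\phi).
\end{equation}
\end{proposition}

\begin{proof}
In the original variables, $\phi$ is given by the same formulas, with $H_\tau$, $e^{\Delta/2}$ and $\Pi$ replaced by $\exp(a(\tau\Delta_h+\frac\sigma2\partial_3^2))$, $e^{a\Delta/2}$ and $\Pi_a$. Differentiating in $a$ costs two derivatives of $u$ and a factor $1+\tau$, which the exponential in \eqref{eq:integrand} absorbs. Hence $\nabla\phi$ is $C^1$ in time and $\partial_t\phi$ is admissible, with bounds that are uniform on $[t_0,t_1]$. Since $\partial_t\gamma_{a(t)}=-\partial_3^2\gamma_{a(t)}$, Lemma~\ref{lem:forms} gives
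\[
 \frac12E'=-\frac12\int|v|^2\partial_3^2\gamma_a+\int\gamma_av\cdot\partial_tu.
\]
With $\omega=\curl u=\curl v$, the equation reads
\[
 \partial_tu=\Delta v+u\times\omega-\nabla\Bigl(\pi+\frac12|u|^2+\Delta\phi\Bigr).
\]
The last term is the gradient of an element of $\cP$, so it does not contribute. Next,
\[
 \int\gamma_av\cdot\Delta v=-D+\frac12\int|v|^2\partial_3^2\gamma_a.
\]
Finally, $u=v-\nabla\phi$ gives $v\cdot(u\times\omega)=-v\cdot(\nabla\phi\times\omega)=\nabla\phi\cdot(v\times\omega)$. Adding these contributions proves \eqref{eq:identity}.
\end{proof}

We estimate the flux at a fixed time, in the rescaled variables and with the tildes omitted. The rescaled blocks $f_j:=\rho(\dot\Delta_ju^3)(\rho\,\cdot)$ have frequency $\lambda_j:=2^j\rho$ and satisfy
\begin{equation}\label{eq:fj}
 \|f_j\|_{Z^r}\le C\lambda_j^{1-2/r}h_j,\qquad n\le r\le\infty.
\end{equation}
Put $\phi_j:=\cT f_j$. The series $\sum_jf_j$ converges in every $H^k$, so \eqref{eq:T-cont} gives
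\begin{equation}\label{eq:flux-split}
 \cN(v,\phi)=\cN(v,\psi)+\sum_{j\in\Z}\cN(v,\phi_j).
\end{equation}

\begin{lemma}[Flux estimates]\label{lem:flux}
In the rescaled variables, with $\eps=\sum_j\cK(\lambda_j)h_j$,
\begin{align}
 |\cN(v,\psi)|&\le C\eps E^{1/q}D^{1/n},\label{eq:flux-a}\\
 |\cN(v,\phi_j)|&\le C\lambda_jh_j(ED)^{1/2},\qquad j\in\Z.\label{eq:flux-b}
\end{align}
Moreover, for every set $\mathcal J\subset\{j:\lambda_j\ge1\}$,
\begin{equation}\label{eq:flux-c}
 \sum_{j\in\mathcal J}|\cN(v,\phi_j)|
 \le C\Bigl(\sup_{j\in\mathcal J}h_j\Bigr)D
 +C\Bigl(\sum_{j\in\mathcal J}\lambda_j^{-1/n}h_j\Bigr)(ED)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\|f\|_\gamma^2:=\int\gamma|f|^2$. For $f\in\cP$,
\begin{equation}\label{eq:Gauss}
 \|f-\Pi f\|_\gamma\le\|\partial_3f\|_\gamma,\qquad
 \|\jz f\|_\gamma\le C\bigl(\|f\|_\gamma+\|\partial_3f\|_\gamma\bigr).
\end{equation}
The first is the Gaussian Poincar\'e inequality. The second follows from the identity $\int\gamma z^2f^2=\int\gamma(f^2+2zf\partial_3f)$.

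\emph{Step 1: the horizontal potential.}
By \eqref{eq:beta}, \eqref{eq:heat}, \eqref{eq:fj} and $n\ge2$,
\[
 \|\Delta_h\psi\|_{L^n_h}\le\sum_j\|e^{\Delta/2}\partial_3f_j\|_{Z^n}
 \le C\sum_j\lambda_j^{2-2/n}e^{-c\lambda_j^2}h_j\le C\eps.
\]
The planar Riesz transforms are bounded on $L^n_h$, so $\|\nabla_h^2\psi\|_{L^n_h}\le C\eps$. Now \eqref{eq:form2} and \eqref{eq:GN} give
\[
 |\cN(v,\psi)|\le C\eps\int_\R\gamma\|v\|_{L^{2q}_h}^2\dd z
 \le C\eps\int_\R\gamma\|v\|_{L^2_h}^{2/q}\|\nabla_hv\|_{L^2_h}^{2/n}\dd z,
\]
and \eqref{eq:flux-a} follows from H\"older's inequality.

\emph{Step 2: a single block.}
Lemma~\ref{lem:corrector} and \eqref{eq:fj} give
\[
 |\nabla\phi_j|+|\nabla^2\phi_j|+|\cL\phi_j|\le C\jz\lambda_jh_j.
\]
Taking the better of \eqref{eq:form1} and \eqref{eq:form2}, and then using \eqref{eq:Gauss}, we find
\[
 |\cN(v,\phi_j)|\le C\lambda_jh_j\|\jz v\|_\gamma\min\{D,E\}^{1/2}
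 \le C\lambda_jh_j\bigl((E+D)\min\{D,E\}\bigr)^{1/2}.
\]
Since $(E+D)\min\{D,E\}\le2ED$, this proves \eqref{eq:flux-b}.

\emph{Step 3: removal of the vertical mean.}
Set $\bar v:=(\Pi v^h,0)$ and $w:=v-\bar v$. Then $\|\bar v\|_{L^2_h}^2\le E$ and $\|\nabla\bar v\|_{L^2_h}^2\le D$, and $\dv(\gamma w)=0$ by Lemma~\ref{lem:forms}. The constraint $\dv(\gamma v)=0$ means that $\dv v=zv^3$. Multiply this by $z$ and apply $\Pi$. Since $\Pi(z\partial_3v^3)=\Pi((z^2-1)v^3)$, we obtain
\[
 \Pi v^3=\Pi(z\dv_hv^h),\qquad\text{and so}\qquad\|\Pi v^3\|_{L^2_h}^2\le CD.
\]
Hence \eqref{eq:Gauss} applies to all three components of $w$ and gives
\begin{equation}\label{eq:G}
 \int_\R\gamma G^2\dd z\le CD,\qquad
 G(z):=\jz\|w(\cdot,z)\|_{L^2_h}+\|\nabla w(\cdot,z)\|_{L^2_h}.
\end{equation}

Let $\lambda_j\ge1$, and define $l\in(2,4]$ by $1/l+1/(2n)=1/2$. By \eqref{eq:T-bound} and \eqref{eq:fj} with $r=2n$,
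\begin{equation}\label{eq:phi-2n}
 \|\phi_j(\cdot,z)\|_{L^{2n}_h}+\|\nabla\phi_j(\cdot,z)\|_{L^{2n}_h}\le C\jz\lambda_j^{-1/n}h_j.
\end{equation}
We have $v\times\curl v-w\times\curl w=\bar v\times\curl v+w\times\curl\bar v$, and $\bar v$ does not depend on $z$. Thus \eqref{eq:form1}, \eqref{eq:GN}, \eqref{eq:G} and the Cauchy--Schwarz inequality in $z$ yield
\begin{align}
 |\cN(v,\phi_j)-\cN(w,\phi_j)|
 &\le C\lambda_j^{-1/n}h_j\int_\R\gamma\jz
 \bigl(\|\bar v\|_{L^l_h}\|\nabla v\|_{L^2_h}+\|w\|_{L^l_h}\|\nabla\bar v\|_{L^2_h}\bigr)\dd z\notag\\
 &\le C\lambda_j^{-1/n}h_j\bigl((ED)^{1/2}+D\bigr).\label{eq:mean-part}
\end{align}

\emph{Step 4: matching the frequency with the height.}
Let $\chi\in C_c^\infty((-2,2))$ equal one on $[-1,1]$, and put $\chi_j(z):=\chi(z/\lambda_j)$. Since $\lambda_j\ge1$, the functions $\chi_j'$, $\chi_j''$ and $\cL\chi_j$ are bounded uniformly in $j$.

For $\chi_j\phi_j$ we use \eqref{eq:form1} and \eqref{eq:phi-2n}. Since $2/l=1-1/n$, \eqref{eq:GN} gives $\jz\|w\|_{L^l_h}\|\nabla w\|_{L^2_h}\le C\jz^{1/n}G^2$. Hence
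\[
 |\cN(w,\chi_j\phi_j)|\le Ch_j\int_{|z|\le2\lambda_j}\gamma\Bigl(\frac{\jz}{\lambda_j}\Bigr)^{1/n}G^2\dd z.
\]
For $(1-\chi_j)\phi_j$ we use \eqref{eq:form2}. By Lemma~\ref{lem:corrector}, its Hessian and
\[
 \cL\bigl((1-\chi_j)\phi_j\bigr)=(1-\chi_j)\cL\phi_j-2\chi_j'\partial_3\phi_j-\phi_j\cL\chi_j
\]
are bounded by $C\jz\lambda_jh_j$, and both vanish for $|z|<\lambda_j$. Hence
\[
 |\cN(w,(1-\chi_j)\phi_j)|\le Ch_j\int_{|z|\ge\lambda_j}\gamma\,\frac{\lambda_j}{\jz}\,G^2\dd z.
\]
For each fixed $z$, the two factors $(\jz/\lambda_j)^{1/n}\mathbf 1_{|z|\le2\lambda_j}$ and $(\lambda_j/\jz)\mathbf 1_{|z|\ge\lambda_j}$ form geometric series over $\{j:\lambda_j\ge1\}$ with sum at most $C$. By \eqref{eq:G},
\[
 \sum_{j\in\mathcal J}|\cN(w,\phi_j)|\le C\Bigl(\sup_{j\in\mathcal J}h_j\Bigr)D.
\]
Together with \eqref{eq:mean-part} and $\sum_{\lambda_j\ge1}\lambda_j^{-1/n}\le C$, this proves \eqref{eq:flux-c}.
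\end{proof}

\begin{proposition}[Closed energy inequality]\label{prop:closed}
There is $\delta_0\in(0,1)$, depending only on $n$, such that in the setting of Proposition~\ref{prop:identity}, with $\rho(t)^2=a(t)$,
\begin{equation}\label{eq:closed}
 E'+D\le C\Bigl(\frac{\eps(t,\rho(t))^q}{\rho(t)^2}+\mu_{\delta_0}(t)^2\Bigr)E.
\end{equation}
\end{proposition}

\begin{proof}
Work in the rescaled variables and start from \eqref{eq:flux-split}. Apply \eqref{eq:flux-c} to $\mathcal J=\{j:\lambda_j\ge1,\ h_j\le\delta_0\}$, and \eqref{eq:flux-b} to all other indices. Note that $\sum_{h_j>\delta_0}\lambda_jh_j=\rho\mu_{\delta_0}$. With $\eps_0:=\sum_{h_j\le\delta_0}\cK(\lambda_j)h_j$, we obtain
\[
 |\cN(v,\phi)|\le C\eps E^{1/q}D^{1/n}+C\delta_0D+C(\eps_0+\rho\mu_{\delta_0})(ED)^{1/2}.
\]
Choose $\delta_0$ so that $C\delta_0\le1/4$. Since $\eps_0\le\min\{\eps,C\}$ and $q\le2$, we have $\eps_0^2\le C\eps^q$. Young's inequality now gives
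\[
 |\cN(v,\phi)|\le\frac12D+C\bigl(\eps^q+\rho^2\mu_{\delta_0}^2\bigr)E.
\]
Return to the original variables by \eqref{eq:scaling} and insert the result into \eqref{eq:identity}.
\end{proof}

\begin{corollary}[Critical bound for the full velocity]\label{cor:critical}
Let $u$ be a smooth solution on $[t_0,t_1]\subset[0,T]$, and assume \eqref{eq:H}. Then
\begin{equation}\label{eq:critical}
 \|u(t_1)\|_{\dot B^{-1}_{\infty,\infty}}^2
 \le C\|u(t_0)\|_{L^2}\|\nabla u(t_0)\|_{L^2}
 \exp\Bigl(CX^q+C\int_0^T\mu_{\delta_0}^2\dd t\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Let $M$ denote the right-hand side. Gronwall's lemma, \eqref{eq:closed}, \eqref{eq:E-upper} and \eqref{eq:Dini} give $E(t_1)\le M$ for every $a_1>0$. Let $\Gamma_\tau$ be the heat kernel of $\R^3$, and take $a_1=2\tau$. Since $\omega=\curl v$,
\[
 |e^{\tau\Delta}\omega(0,t_1)|=\Bigl|\int\nabla\Gamma_\tau\times v(t_1)\Bigr|
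 \le\Bigl(\int\frac{|\nabla\Gamma_\tau|^2}{\gamma_{2\tau}}\Bigr)^{1/2}E(t_1)^{1/2}
 \le\frac{CM^{1/2}}\tau.
\]
The hypotheses are invariant under spatial translations, so the same bound holds at every point. By \eqref{eq:GMO}, $\|\omega(t_1)\|_{\dot B^{-2}_{\infty,\infty}}\le CM^{1/2}$. The identity $\dot\Delta_ju=(-\Delta)^{-1}\curl\dot\Delta_j\omega$ then gives \eqref{eq:critical}, after enlarging $C$.
\end{proof}

\section{Enstrophy estimate and proof of the main results}\label{sec:proofs}

Local results that combine a scale-invariant bound for $u$ with smallness of one component appear in \cite{KRZ,KN}. We need a global version with explicit constants. Its proof uses the cancellation in the estimate for $\nabla_hu$ exploited in \cite{KZ,CT,ZP}, together with a splitting into large and small blocks in the spirit of Cheskidov and Shvydkoy \cite{CS}.

\begin{proposition}[Enstrophy under a critical bound]\label{prop:enstrophy}
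Let $u$ be a smooth solution on $[t_0,t_1]$ with $\|u(t)\|_{\dot B^{-1}_{\infty,\infty}}\le N$ on this interval, where $N\ge1$. Then, with $\delta=cN^{-11}$ for a suitable $c>0$,
\begin{equation}\label{eq:enstrophy}
 \|\nabla u(t_1)\|_{L^2}^2\le CN^3\|\nabla u(t_0)\|_{L^2}^2
 \exp\Bigl(\frac{CN^3}\delta\int_{t_0}^{t_1}\mu_\delta^2\dd t\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
 K:=\|\nabla u\|_{L^2}^2,\quad K_1:=\|\nabla^2u\|_{L^2}^2,\quad
 J:=\|\nabla_hu\|_{L^2}^2,\quad J_1:=\|\nabla\nabla_hu\|_{L^2}^2.
\]
By \eqref{eq:GMO}, $\|\nabla u\|_{L^3}^3\le CNK_1$ and $\|\nabla_hu\|_{L^3}^3\le CNJ_1$. For $k=1,2,3$,
\begin{equation}\label{eq:H1}
 \frac12\frac{\mathrm d}{\mathrm dt}\|\partial_ku\|_{L^2}^2+\|\nabla\partial_ku\|_{L^2}^2
 =-\sum_{i,l=1}^3\int\partial_ku^i\,\partial_iu^l\,\partial_ku^l.
\end{equation}

\emph{Step 1: the full gradient.}
Every product in \eqref{eq:H1} contains a horizontal derivative, unless $i=k=3$. In that case it contains $\partial_3u^3=-\dv_hu^h$. Summing over all $k$, we get
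\begin{equation}\label{eq:K}
 K'+2K_1\le C\|\nabla_hu\|_{L^3}\|\nabla u\|_{L^3}^2
 \le CNJ_1^{1/3}K_1^{2/3}\le K_1+C_1N^3J_1.
\end{equation}

\emph{Step 2: the horizontal gradient.}
Now sum \eqref{eq:H1} over $k=1,2$. The terms with $i=3$ or $l=3$ contain a derivative of $u^3$. For the others, let $S$ be the $2\times2$ matrix with entries $S_{ik}=\partial_ku^i$. By the Cayley--Hamilton theorem,
\[
 \sum_{i,k,l\le2}\partial_ku^i\,\partial_iu^l\,\partial_ku^l
 =\operatorname{tr}(S^{\mathsf T}S^2)=(\operatorname{tr}S)\bigl(|S|^2-\det S\bigr),
\]
and $\operatorname{tr}S=-\partial_3u^3$. Therefore $J'+2J_1\le C\int|\nabla u^3||\nabla u|^2$.

At each time, split $u^3=f^\sharp+f^\flat$ with $f^\sharp:=\sum_{h_j>\delta}\dot\Delta_ju^3$. Then
\[
 \|\nabla f^\sharp\|_{L^\infty}\le C\sum_{h_j>\delta}4^jh_j
 \le\frac C\delta\sum_{h_j>\delta}(2^jh_j)^2\le\frac C\delta\mu_\delta^2.
\]
Moreover, $\|f^\flat\|_{\dot B^{-1}_{\infty,\infty}}\le C\delta$ and $\|\nabla^2f^\flat\|_{L^2}^2\le K_1$, so \eqref{eq:GMO} gives $\|\nabla f^\flat\|_{L^3}^3\le C\delta K_1$. It follows that
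\begin{equation}\label{eq:J}
 J'+2J_1\le\frac C\delta\mu_\delta^2K+C\delta^{1/3}N^{2/3}K_1.
\end{equation}

\emph{Step 3: combination.}
Let $F:=K+C_1N^3J$. By \eqref{eq:K} and \eqref{eq:J},
\[
 F'+K_1\le\frac{CN^3}\delta\mu_\delta^2F+C_2\delta^{1/3}N^{11/3}K_1.
\]
Take $\delta=C_2^{-3}N^{-11}$ and apply Gronwall's lemma. Since $K\le F\le CN^3K$, we obtain \eqref{eq:enstrophy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t_*\in(0,T)$ be a time given by Lemma~\ref{lem:restart}, and let $U$ be the maximal strong solution on $[t_*,T^*)$ with $U(t_*)=u(t_*)$. Suppose that $T^*\le T$, and fix $t_0\in(t_*,T^*)$. Then $u=U$ is a smooth solution on $[t_0,t_1]$ for every $t_1\in(t_0,T^*)$.

By Lemma~\ref{lem:sum}, $\mu_\delta\in L^2(0,T)$ for every $\delta>0$. Corollary~\ref{cor:critical} therefore provides $N\ge1$ such that $\|u(t)\|_{\dot B^{-1}_{\infty,\infty}}\le N$ on $[t_0,T^*)$. Proposition~\ref{prop:enstrophy} then shows that $\|\nabla u(t)\|_{L^2}$ is bounded on $[t_0,T^*)$, which contradicts \eqref{eq:Leray}. Hence $T^*>T$, and $u=U$ on $[t_*,T)$. Since $t_*$ can be taken arbitrarily small, the theorem follows.
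\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line} and Theorem~\ref{thm:main}]
By \eqref{eq:Bernstein}, $g_j\le C2^{js}\|\dot\Delta_ju^3\|_{L^n}$. In case (a), take $A=0$ and let $B_j$ be this bound. In case (b), take $B_j=0$ and $A=C\|u^3\|_{\dot B^s_{n,\infty}}$. In case (c), \eqref{eq:Bernstein} allows $B_j=0$ and $A=C\|u^3\|_{L^l(\R;L^n_h)}$. In each case \eqref{eq:H} holds, which proves the corollary. Theorem~\ref{thm:main} is the case $n=m$, for which $s=0$ and $q=m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
The bound $Y\le CX$ is part of Lemma~\ref{lem:sum}. Apply Corollary~\ref{cor:critical} on $[t_0,t]$, use \eqref{eq:mu}, and let $t_0\downarrow0$. This gives \eqref{eq:quant1}. Next, apply Proposition~\ref{prop:enstrophy} in the same way, with $N^2=1+CM_0e^{C(X^q+Y^p)}$. By \eqref{eq:mu},
\[
 \|\nabla u(t)\|_{L^2}^2\le CN^3\|\nabla u_0\|_{L^2}^2\exp\bigl(CN^{11p-8}Y^p\bigr),
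\]
which implies \eqref{eq:quant2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Suppose that $T$ is the maximal time of existence. Apply \eqref{eq:quant2} on $[0,t]$, $t<T$, with $n=m$. Then $Y\le C\|u^3\|_{L^p(0,T;L^m)}$ is bounded independently of $t$, and $X=X(t)$ can be taken to be a constant multiple of either norm in the statement. Comparing with \eqref{eq:Leray} and taking logarithms twice gives
\[
 \log\log\frac1{T-t}\le CX(t)^{m'}+O(1)\qquad(t\uparrow T),
\]
where $C$ depends only on $m$. This contradicts the hypothesis if $c_m$ is small enough.
\end{proof}

\begin{remark}[What remains open]\label{rem:limit}
Under \eqref{eq:open} alone, $\mu_\delta$ is square integrable, so Proposition~\ref{prop:enstrophy} and the second term in \eqref{eq:closed} cause no difficulty. The refinement is needed only for the integral \eqref{eq:Dini}. Its exponent $m'$ comes from \eqref{eq:flux-a}, the work done on $v$ by the horizontal potential flow $\nabla_h\psi$. The other flux terms require only square summability. Reaching \eqref{eq:open} by this route would require improving both estimates.
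\end{remark}

\end{document}
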